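\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\n}{\mathbf n}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Gg}{\nabla_\Ga}
\newcommand{\dd}{\mathfrak d}
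\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\free}{\mathrm{free}}

\begin{document}

\title[Coarsening in a bulk-surface NSCH model]{On coarsening in a bulk-surface Navier--Stokes--Cahn--Hilliard model: Growth laws and relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast domains can grow on the viscous membrane in the bulk-surface Navier--Stokes--Cahn--Hilliard model of Knopf and Stange. For every weak solution with an initially well-mixed membrane, we prove a time-averaged upper bound on the domain size with explicit crossovers between the laws $t^{1/3}$, $t$ and $t^{1/2}$. The constants do not depend on the size of the membrane or on the densities. This establishes, as an upper bound, the law $t^{1/2}$ predicted for lipid membranes in a solvent. If membrane and solvent exchange mass, the bound $t^{1/2}$ holds for every exchange rate, and it is attained. Finally, we show that the underlying time scale is exact. A large non-circular domain starts to relax on this scale, neither sooner nor later. On a sphere, circular domains do not move on this scale when flow dominates diffusion.
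\end{abstract}

\maketitle

\section{Introduction}

A lipid membrane that is cooled below its miscibility temperature splits into domains of two liquid phases. Line tension then makes these domains grow. Matter is moved by diffusion and by flow, and the flow is of an unusual kind: the membrane is a two-dimensional fluid, but it drags a three-dimensional solvent. Saffman and Delbr\"uck \cite{SD} observed that the solvent provides the main resistance on scales larger than the ratio of the two viscosities. Friction against a support introduces a further length, see \cite{ES,HAK}.

The effect on domain growth has been studied by scaling arguments and simulations \cite{FHH,CB}. Camley and Brown \cite{CB} predict that bicontinuous patterns eventually grow like $t^{1/2}$, whereas circular domains grow like $t^{1/3}$. Experiments on giant vesicles gave the exponents $0.50\pm0.16$ and $0.28\pm0.05$ in these two situations \cite{Stanich}. Relaxation times of slightly deformed domains were computed in linearized sharp interface models \cite{SM,CEBB}.

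A diffuse interface model containing all of these mechanisms was derived by Knopf and Stange \cite{KS1}. It couples the Abels--Garcke--Gr\"un system \cite{AGG} in a domain $\Om\subset\R^3$ to a system of the same type on $\Ga=\partial\Om$. With $Q=\Om\times(0,\infty)$ and $\Sigma=\Ga\times(0,\infty)$, it reads
\begin{subequations}\label{sys}
\begin{alignat}{2}
&\partial_t(\rho(\phi)\bv)+\Div\big(\bv\otimes(\rho(\phi)\bv+\J)\big)-\Div(2\nu_\Om(\phi)\D\bv)+\nabla p=\mu\nabla\phi&&\quad\text{in }Q,\\
&\partial_t(\sigma(\psi)\bw)+\Div_\Ga\big(\bw\otimes(\sigma(\psi)\bw+\K)\big)-\Div_\Ga(2\nu_\Ga(\psi)\D_\Ga\bw)+\Gg q\notag\\
&\qquad=\theta\Gg\psi-2\nu_\Om(\phi)[\D\bv\,\n]_\tau-\gamma(\phi,\psi)\bw+\tfrac12\big((\J+\J_\Ga)\cdot\n\big)\bw&&\quad\text{on }\Sigma,\\
&\Div\bv=0,\qquad\partial_t\phi+\Div(\phi\bv)=\Div(m_\Om(\phi)\nabla\mu)&&\quad\text{in }Q,\\
&\Div_\Ga\bw=0,\qquad\partial_t\psi+\Div_\Ga(\psi\bw)=\Div_\Ga(m_\Ga(\psi)\Gg\theta)-\beta m_\Om(\phi)\partial_\n\mu&&\quad\text{on }\Sigma,\\
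&\mu=-\Delta\phi+F'(\phi)&&\quad\text{in }Q,\label{sys:mu}\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\partial_\n\phi,\qquad K\partial_\n\phi=\alpha\psi-\phi&&\quad\text{on }\Sigma,\label{sys:theta}\\
&\bv=\bw,\qquad\bv\cdot\n=0,\qquad Lm_\Om(\phi)\partial_\n\mu=\beta\theta-\mu&&\quad\text{on }\Sigma.
\end{alignat}
\end{subequations}
Here $\bv,\phi,\mu$ are the velocity, the phase-field and the chemical potential of the solvent, and $\bw,\psi,\theta$ are those of the membrane. The operators $\D$ and $\D_\Ga$ are symmetric gradients. The densities $\rho,\sigma$ are affine, and
\[
\J=-\rho'm_\Om\nabla\mu,\qquad\K=-\sigma'm_\Ga\Gg\theta,\qquad\J_\Ga=-\beta\sigma'm_\Om\nabla\mu .
\]
The parameters $K,L\in[0,\infty]$ select the coupling. The value $\infty$ stands for a homogeneous Neumann condition, so that no mass is exchanged if $L=\infty$.

Let $\chi(r)=1/r$ for $r\in(0,\infty)$ and $\chi(0)=\chi(\infty)=0$. The energy is $E_\tot=E_\kin+E_\free$, where
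\begin{align*}
E_\kin&=\int_\Om\tfrac12\rho|\bv|^2+\int_\Ga\tfrac12\sigma|\bw|^2,\\
E_\free&=\int_\Om\Big(\tfrac12|\nabla\phi|^2+F(\phi)\Big)+\int_\Ga\Big(\tfrac12|\Gg\psi|^2+G(\psi)+\tfrac12\chi(K)(\alpha\psi-\phi)^2\Big).
\end{align*}
It is dissipated at the rate
\[
\mathcal D=\int_\Om\big(2\nu_\Om|\D\bv|^2+m_\Om|\nabla\mu|^2\big)+\int_\Ga\big(2\nu_\Ga|\D_\Ga\bw|^2+\gamma|\bw|^2+m_\Ga|\Gg\theta|^2+\chi(L)(\beta\theta-\mu)^2\big).
\]

\medskip\noindent
\textbf{Goals and novelties of this paper.}
Global weak solutions of \eqref{sys} were constructed in \cite{KS1} for constant mobilities and by Stange \cite{St} for non-degenerate mobilities. The latter paper also treats the high friction limit. Our aim is to describe how these solutions coarsen.

Rigorous coarsening bounds originate with Kohn and Otto \cite{KO}. They measured the domain size by the inverse of the energy density and proved a time-averaged bound $t^{1/3}$ for the Cahn--Hilliard equation. Brenier, Otto and Seis \cite{BOS} and Otto, Seis and Slep\v cev \cite{OSS} included Stokes flow by means of optimal transport. In these works the order parameter and the fluid occupy the same space, and the dissipation controls a full derivative of the transporting velocity. In \eqref{sys}, the solvent controls only half a derivative of $\bw$. To our knowledge, no rigorous growth law has been available for a membrane coupled to a solvent.

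For constant coefficients, the relevant time scale at length $\ell$ turns out to be $\tau(\ell)$, where
\begin{equation}\label{intro:tau}
\frac1{\tau(\ell)}=\frac{m_\Ga}{\ell^3}+\frac1{\ell\,(\nu_\Ga+\nu_\Om\ell+\gamma\ell^2)}.
\end{equation}
We prove three results.
\begin{itemize}[leftmargin=2em]
\item For $L=\infty$ and every $K$, the domain size at time $t$ is at most of order $\tau^{-1}(t)$, in the averaged sense of \cite{KO} (Theorem~\ref{thm:A}). This holds on curved membranes, with inertia, unmatched densities and variable coefficients.
\item For $K=\infty$ and every $L$, the domain size is at most of order $t^{1/2}$. The exponent is optimal if $L<\infty$ (Theorem~\ref{thm:B}).
\item The time $\tau(R)$ is the exact relaxation time of a non-circular domain of size $R\gg1$ (Theorem~\ref{thm:C}). For a free membrane it is of order $R^2$, while diffusion alone needs a time of order $R^3$. In this case a union of circular domains on a sphere does not move on the time scale $R^2$.
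\end{itemize}

The first two results follow the scheme of \cite{KO}, which combines an interpolation inequality, a dissipation inequality and an ODE argument. Instead of a transport distance we use local averages of $\psi$. Their evolution is governed by a commutator of the type introduced by DiPerna and Lions \cite{DL}. This commutator vanishes on Killing fields, and it can be estimated by each of the three hydrodynamic dissipation terms separately. That is the origin of the denominator in \eqref{intro:tau}. The third result also uses the momentum balance, together with an argument of Luckhaus and Modica \cite{LM}.

Our results fall short of the full prediction of \cite{CB} in one respect. A lower bound on the growth of all solutions is impossible, because there are finely structured equilibria, but one expects typical solutions to follow the law $t^{1/2}$ through many scales. For $L=\infty$ we do not construct such solutions. We prove that the time scale is attained at each single scale.

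\medskip\noindent
\textbf{Structure of this paper.}
Section~\ref{sec:prelim} contains notation and Korn inequalities, and Section~\ref{sec:main} states the results. Local averages are estimated in Section~\ref{sec:speed}. The growth laws are proved in Section~\ref{sec:laws}, and the relaxation time is determined in Section~\ref{sec:relax}. Two geometric lemmas are placed in the Appendix.

\section{Functional framework, assumptions and preliminaries}\label{sec:prelim}

\subsection{General notation and function spaces}
We fix a bounded domain $\Om_0\subset\R^3$ with smooth connected boundary $\Ga_0$, and we set
\[
\Om=R\,\Om_0,\qquad\Ga=R\,\Ga_0,\qquad R\ge1 .
\]
The unit of length is thus the width of a diffuse interface, and $R$ is the size of the membrane. No constant $c$ or $C$ depends on $R$.

We write $\|\cdot\|$ for the $L^2$-norm over the set on which a function is defined. For functions on $\Ga$ and on $\Om$ alike, we also use the norms per unit membrane area
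\[
\nn{f}_p=\Big(\frac1{|\Ga|}\int|f|^p\Big)^{1/p}.
\]
Let $\mathcal V$ be the space of pairs $(\bv,\bw)\in H^1(\Om)^3\times H^1(\Ga)^3$ with $\Div\bv=0$, $\Div_\Ga\bw=0$, and $\bv=\bw$, $\bv\cdot\n=0$ on $\Ga$. Let $\mathcal H^1_{L,\beta}=H^1(\Om)\times H^1(\Ga)$ for $L>0$. For $L=0$, this symbol denotes the subspace of pairs with $\zeta=\beta\zeta_\Ga$ on $\Ga$.

\subsection{Korn inequalities}
A Killing field is a tangential field $\bz$ on $\Ga$ with $\D_\Ga\bz=0$. These fields are smooth, form a finite-dimensional space and generate isometries of $\Ga$. We put
\[
[\bu]_{1/2}^2=\iint_{\Ga\times\Ga}\frac{|\bu(x)-\bu(y)|^2}{|x-y|^3}.
\]

\begin{lemma}\label{lem:korn}
For every $(\bv,\bw)\in\mathcal V$ there are Killing fields $\bz_1,\bz_2$ such that
\begin{align}
\|\Gg(\bw-\bz_1)\|+R^{-1}\|\bw-\bz_1\|&\le C\|\D_\Ga\bw\|,\label{korn1}\\
[\bw-\bz_2]_{1/2}+R^{-1/2}\|\bw-\bz_2\|&\le C\|\D\bv\|.\label{korn2}
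\end{align}
Here $\Gg$ acts componentwise. Moreover,
\begin{equation}\label{trace}
\|\bw\|^2\le C\big(\|\bv\|\,\|\D\bv\|+R^{-1}\|\bv\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
All three inequalities are invariant under dilations, so we may take $R=1$. The first is Korn's inequality on a closed surface \cite{JOR}.

On the space $\{\bv\in H^1(\Om)^3:\bv\cdot\n=0\}$, the kernel of $\D$ consists of the rigid motions tangent to $\Ga$. Korn's second inequality and Rellich's theorem give $\|\bv-\mathbf r\|_{H^1(\Om)}\le C\|\D\bv\|$ for some $\mathbf r$ in this kernel. Its trace $\bz_2$ is a Killing field, and the trace theorem yields \eqref{korn2}. Finally, \eqref{trace} follows from $\|\bw\|^2\le C\|\bv\|\,\|\bv\|_{H^1(\Om)}$ and Korn's second inequality.
\end{proof}

\subsection{Local averages}
Let $d(x,y)$ be the geodesic distance on $\Ga$. Fix a non-negative $k\in C_c^\infty([0,1))$ which is constant near $0$ and satisfies $2\pi\int_0^1k(s)s\,ds=1$. Put
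\[
k_\ell(x,y)=\ell^{-2}k\big(d(x,y)/\ell\big).
\]
We choose $\varepsilon_0>0$, depending only on $\Om_0$ and $k$, smaller than half the injectivity radius and half the reach of $\Ga_0$. If it is small enough, then for all $\ell\le\varepsilon_0R$ the kernel is smooth, geodesic discs of radius $\ell$ have area at most $C\ell^2$, and
\begin{equation}\label{kernel}
\tfrac12\le\int_\Ga k_\ell(x,y)\,dy\le2,\qquad\int_\Ga|\nabla_yk_\ell(x,y)|\,dx\le\frac C\ell .
\end{equation}
For $u\in W^{1,p}(\Ga)$ and $p\in\{1,2\}$ we have
\begin{equation}\label{diff}
\frac1{|\Ga|\,\ell^2}\iint_{d(x,y)<\ell}|u(x)-u(y)|^p\le C\ell^p\nn{\Gg u}_p^p .
\end{equation}
This is the usual estimate for translations, applied in a fixed finite atlas of $\Ga_0$ after rescaling.

\section{Main results}\label{sec:main}

\subsection{Main assumptions}
We consider a solvent in a single stable phase and a membrane with two phases.
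\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=3em]
\item We have $\alpha\in[-1,1]$ and $\beta\in\R$. The affine functions $\rho,\sigma$ are positive on $[-1,1]$.
\item The coefficients are continuous, the mobilities are positive, and
\[
m_\Ga\le m^*,\qquad\nu_\Om\ge\nu_*>0,\qquad\nu_\Ga\ge\eta_*>0,\qquad\gamma\ge\gamma_*\ge0 .
\]
\item We have $F,G\in C([-1,1])\cap C^2(-1,1)$, and $f_0s^2\le F(s)\le f_1s^2$ for some $f_0,f_1>0$.
\item Put $\Phi_F(a)=\big|\int_0^a\sqrt{2F}\big|$, and define
\[
g_0(s)=\Phi_F(\alpha s),\qquad g_K(s)=\min_{|a|\le1}\Big\{\Phi_F(a)+\frac{(\alpha s-a)^2}{2K}\Big\}\quad(0<K<\infty),\qquad g_\infty=0 .
\]
The effective potential $W=G+g_K$ vanishes at two points $-1<s_-<s_+<1$, and $W(s)\ge c_W\dist(s,\{s_-,s_+\})^2$ for some $c_W>0$.
\end{enumerate}
For $K=\infty$ we have $W=G$. The assumptions then hold for logarithmic potentials, with $F$ above and $G$ below the critical temperature, after a constant is added to $G$. For $K<\infty$, the term $g_K$ is the energy of the boundary layer that the membrane induces in the solvent.

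\begin{definition}\label{def:weak}
A sextuplet $(\bv,\bw,\phi,\psi,\mu,\theta)$ is a weak solution of \eqref{sys} if the following properties hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item The pair $(\bv,\bw)$ is weakly continuous in $L^2$ and lies in $L^2_{\rm loc}([0,\infty);\mathcal V)$. The pair $(\phi,\psi)$ is weakly continuous in $H^1$, lies in $L^2_{\rm loc}([0,\infty);H^2)$, and satisfies $|\phi|,|\psi|\le1$. Moreover, $(\mu,\theta)\in L^2_{\rm loc}([0,\infty);\mathcal H^1_{L,\beta})$. The relations \eqref{sys:mu}--\eqref{sys:theta} hold a.e., and $\phi=\alpha\psi$ on $\Ga$ for all times if $K=0$.
\item For all $(\zeta,\zeta_\Ga)\in\mathcal H^1_{L,\beta}$,
\begin{equation}\label{weak:CH}
\begin{split}
\frac d{dt}\Big(\int_\Om\phi\zeta+\int_\Ga\psi\zeta_\Ga\Big)&=\int_\Om(\phi\bv-m_\Om\nabla\mu)\cdot\nabla\zeta+\int_\Ga(\psi\bw-m_\Ga\Gg\theta)\cdot\Gg\zeta_\Ga\\
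&\quad-\chi(L)\int_\Ga(\beta\theta-\mu)(\beta\zeta_\Ga-\zeta).
\end{split}
\end{equation}
\item If $L=\infty$, then for all smooth $(\xi,\Xi)$ with values in $\mathcal V$ and compact support in $t\in(0,\infty)$,
\begin{equation}\label{weak:NS}
\begin{split}
&\int_Q\mu\nabla\phi\cdot\xi+\int_\Sigma\theta\Gg\psi\cdot\Xi
=\int_Q\big(2\nu_\Om\D\bv:\D\xi-\rho\bv\cdot\partial_t\xi-\bv\otimes(\rho\bv+\J):\nabla\xi\big)\\
&\qquad+\int_\Sigma\big(2\nu_\Ga\D_\Ga\bw:\D_\Ga\Xi+\gamma\bw\cdot\Xi-\sigma\bw\cdot\partial_t\Xi-\bw\otimes(\sigma\bw+\K):\Gg\Xi\big).
\end{split}
\end{equation}
If $L<\infty$, the same identity holds with the additional boundary term of \cite[Definition~3.1]{St}, which is linear in $\bw$.
\item For a.e.\ $s\ge0$, including $s=0$, and all $t\ge s$,
\begin{equation}\label{EI}
E_\tot(t)+\int_s^t\mathcal D\le E_\tot(s).
\end{equation}
\end{enumerate}
\end{definition}

The solutions constructed in \cite{KS1,St} have these properties. Those constructions assume $\gamma_*>0$, but $\gamma_*$ may be arbitrarily small. Our estimates hold for every weak solution, however it is obtained.

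\begin{lemma}\label{lem:wall}
There is a constant $C_0\ge0$, equal to zero if $K=\infty$, such that
\[
E_\free\ge\int_\Ga\Big(\tfrac12|\Gg\psi|^2+W(\psi)\Big)-\frac{C_0|\Ga|}R .
\]
\end{lemma}

\begin{proof}
The case $K=\infty$ is clear. Otherwise, choose a smooth field $X$ on $\overline\Om$ with $|X|\le1$, $X=\n$ on $\Ga$ and $|\Div X|\le C/R$. Let $E_\Om=\int_\Om(\frac12|\nabla\phi|^2+F(\phi))$. By (A3) we have $\Phi_F\le CF$. Hence
\[
E_\Om\ge\int_\Om X\cdot\nabla\Phi_F(\phi)\ge\int_\Ga\Phi_F(\phi)-\frac CRE_\Om .
\]
As $\Phi_F$ is bounded, this gives $E_\Om\ge\int_\Ga\Phi_F(\phi)-C_0|\Ga|/R$. The claim follows from the definition of $g_K$.
\end{proof}

We define the energy and the dissipation per unit area by
\[
e(t)=\frac{E_\tot(t)}{|\Ga|}+\frac{C_0}R\ge0,\qquad\dd(t)=\frac{\mathcal D(t)}{|\Ga|}.
\]
A pattern with domains of size $\ell$ has $e\gtrsim1/\ell$. As in \cite{KO}, a lower bound for $e$ is read as an upper bound for the domain size. The shift $C_0/R$ is negligible for $\ell\ll R$.

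Fix a reference composition $\bar s\in(s_-,s_+)$, and let $\kappa=\dist(\bar s,\{s_-,s_+\})$. The degree of demixing at scale $\ell$ is
\[
N_\ell(\psi)=\nn{g}_1,\qquad\text{where}\quad g(x)=\int_\Ga k_\ell(x,y)\big(\psi(y)-\bar s\big)\,dy .
\]
For $\ell_0\ge1$, we call $\psi_0$ \emph{well mixed above $\ell_0$} if $N_\ell(\psi_0)\le\kappa/8$ for all $\ell\in[\ell_0,\varepsilon_0R]$. This holds with $\ell_0=1$ after a quench, that is, if $|\psi_0-\bar s|\le\kappa/16$.

\subsection{Growth laws}
We set
\[
h(\ell)=\eta_*+\nu_*\ell+\gamma_*\ell^2,\qquad M(\ell)=\frac{m^*}{\ell^2}+\frac1{h(\ell)},\qquad\tau(\ell)=\frac\ell{M(\ell)} .
\]
The function $\tau$ increases strictly from $0$ to $\infty$. Up to numerical factors, its inverse is
\begin{equation}\label{law}
\ell_*(t)\simeq\max\Big\{(m^*t)^{1/3},\ \min\Big\{\frac t{\eta_*},\ \Big(\frac t{\nu_*}\Big)^{1/2},\ \Big(\frac t{\gamma_*}\Big)^{1/3}\Big\}\Big\}.
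\end{equation}

\begin{theorem}\label{thm:A}
Assume \textnormal{(A1)--(A4)}, and let $K\in[0,\infty]$, $L=\infty$ and $r>1$. There is $c>0$, depending only on $\Om_0$, $k$, $W$, $\bar s$ and $r$, with the following property. For every weak solution whose initial datum $\psi_0$ is well mixed above $\ell_0$,
\begin{equation}\label{eq:A}
\Big(\frac1T\int_0^Te(t)^r\,dt\Big)^{1/r}\ge\frac c{\ell_*(T)}\qquad\text{whenever }\tau(\ell_0)\le T\le\tau(\varepsilon_0R).
\end{equation}
\end{theorem}

\begin{remark}
(a) When flow dominates diffusion, \eqref{law} equals $(t/\nu_*)^{1/2}$ between the Saffman--Delbr\"uck length $\eta_*/\nu_*$ and the slip length $\nu_*/\gamma_*$. For a free membrane, this law therefore holds up to the size of the system. For any fixed positive friction, the exponent eventually returns to $1/3$. In the linear regime $\ell_*\simeq t/\eta_*$, the average in \eqref{eq:A} is dominated by early times and says less. Proposition~\ref{prop:speed} is the more informative statement there.

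(b) The constant does not depend on the densities, so the estimate is uniform in the creeping flow limit, in which the kinetic part of $e$ is absent.
\end{remark}

Mass transfer allows material to travel through the solvent. The next theorem shows that this does not lead to faster growth than $t^{1/2}$.

\begin{theorem}\label{thm:B}
Assume \textnormal{(A1)--(A4)}, and let $K=\infty$, $L\in[0,\infty]$ and $r>1$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em]
\item There is $c>0$, independent of $R$, $L$, $\gamma$ and $\nu_\Ga$, with the following property. For every weak solution with $\phi_0=0$ and with $\psi_0$ well mixed above $\ell_0$,
\[
\Big(\frac1T\int_0^Te(t)^r\,dt\Big)^{1/r}\ge c\,T^{-1/2}\qquad\text{whenever }\ell_0^2\le T\le(\varepsilon_0R)^2 .
\]
\item The exponent is optimal. Let $\Om_0$ be the unit ball, $L<\infty$ and $\beta\ne0$. Let the mobilities be constant, and let $F,G$ be logarithmic potentials with $F$ convex. If $\bar s$ is close enough to $s_+$, there is a weak solution starting at rest from $\phi_0=0$, $\psi_0=\bar s$ such that
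\[
e(t)\le Ct^{-1/2}\qquad\text{for }1\le t\le R^2/4 .
\]
\end{enumerate}
\end{theorem}

\subsection{The relaxation time of a large domain}
Let $K=L=\infty$. We fix the densities and constant mobilities, and we take $m^*=m_\Ga$. Consider a sequence $R_n\to\infty$. The viscosities and the friction coefficient are constants $\nu_*,\eta_*,\gamma_*$ which may depend on $n$, subject only to $\inf_n\nu_*>0$. We write $\tau_n=\tau(R_n)$.

For $E\subset\Ga_0$, let $u_E$ be equal to $s_+$ on $E$ and to $s_-$ elsewhere. The line tension is $\lambda=\int_{s_-}^{s_+}\sqrt{2G}$. Let $A\subset\Ga_0$ be an open set with smooth non-empty boundary. We consider arbitrary weak solutions, with total energies $E_n(t)$, that start at rest from $\phi_0=0$ and from data $\psi_{0,n}$ with
\begin{equation}\label{prepared}
\psi_{0,n}(R_n\,\cdot)\to u_A\quad\text{in }L^1(\Ga_0),\qquad E_n(0)/R_n\to\lambda|\partial A| .
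\end{equation}
Such data are obtained by placing the optimal profile across $R_n\partial A$, as in \cite{Modica}. The change of shape is measured by
\[
\Delta_n(t)=\inf\big\{\|\psi_n(t,R_n\Theta(\cdot))-u_A\|_{L^1(\Ga_0)}:\ \Theta\text{ is an isometry of }\Ga_0\big\}.
\]

\begin{theorem}\label{thm:C}
Assume \textnormal{(A1)--(A4)} in the setting just described.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em]
\item If $t_n/\tau_n\to0$, then $\Delta_n(t_n)\to0$ and $E_n(t_n)/R_n\to\lambda|\partial A|$.
\item Suppose that some component of $\partial A$ has non-constant geodesic curvature. Then, for every $S>0$,
\[
\limsup_{n\to\infty}\frac{E_n(S\tau_n)}{R_n}<\lambda|\partial A|\qquad\text{and}\qquad\liminf_{n\to\infty}\Delta_n(S\tau_n)>0 .
\]
\item Suppose that $\Ga_0$ is the unit sphere, that $A$ is a finite union of spherical caps with disjoint closures, and that $\tau_n/R_n^3\to0$. Then the conclusion of \textnormal{(a)} holds whenever $t_n/\tau_n$ is bounded.
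\end{enumerate}
\end{theorem}

For instance, fix the viscosities and let $\gamma_*\le1/R_n$, so that $\tau_n\simeq R_n^2$. On a sphere, a finite union of smooth topological discs with disjoint closures then evolves on this time scale if and only if one of the discs is not round.

\section{Estimates for local averages}\label{sec:speed}

For a tangential field $\bu$ and $0<d(x,y)<\varepsilon_0R$, let
\[
\delta_\bu(x,y)=\nabla_xd(x,y)\cdot\bu(x)+\nabla_yd(x,y)\cdot\bu(y).
\]
This is the rate at which the flow of $\bu$ separates $x$ and $y$. We define
\[
\omega_\ell(\bu)^2=\frac1{|\Ga|\,\ell^2}\iint_{d(x,y)<\ell}\delta_\bu(x,y)^2 .
\]

\begin{lemma}\label{lem:omega}
For $\ell\le\varepsilon_0R$, every weak solution satisfies $h(\ell)\,\omega_\ell(\bw)^2\le C\ell^2\dd$ at almost every time.
\end{lemma}

\begin{proof}
Isometries preserve $d$. Hence $\delta_\bz=0$ and $\omega_\ell(\bw)=\omega_\ell(\bw-\bz)$ for every Killing field $\bz$.

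Let $\mathbf t$ be the unit tangent of the shortest geodesic from $x$ to $y$. Then $\delta_\bu=\mathbf t(y)\cdot\bu(y)-\mathbf t(x)\cdot\bu(x)$. As a curve in $\R^3$, this geodesic has curvature at most $C/R$. Therefore
\[
|\delta_\bu(x,y)|\le|\bu(x)-\bu(y)|+C\frac\ell R|\bu(x)|\qquad\text{if }d(x,y)<\ell .
\]
We use this in three ways. With $\bu=\bw$, we obtain
\[
\omega_\ell(\bw)\le C\nn{\bw}_2 .
\]
With $\bu=\bw-\bz_1$, the inequalities \eqref{diff} and \eqref{korn1} give
\[
\omega_\ell(\bw)\le C\ell\,\nn{\D_\Ga\bw}_2 .
\]
Finally, let $\bu=\bw-\bz_2$. Since $\ell^{-2}\le\ell|x-y|^{-3}$ for $d(x,y)<\ell$, inequality \eqref{korn2} gives
\[
\omega_\ell(\bw)\le C\big(\ell^{1/2}+\ell R^{-1/2}\big)\nn{\D\bv}_2\le C\ell^{1/2}\nn{\D\bv}_2 .
\]
We square these bounds, multiply them by $\gamma_*\ell^2$, $\eta_*$ and $\nu_*\ell$, respectively, and add.
\end{proof}

\begin{proposition}\label{prop:speed}
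Let $L=\infty$ and $\ell\le\varepsilon_0R$. For every weak solution, the function $t\mapsto N_\ell(\psi(t))$ is locally absolutely continuous, and
\[
\Big|\frac d{dt}N_\ell(\psi(t))\Big|\le C\big(M(\ell)\,\dd(t)\big)^{1/2}\qquad\text{for a.e. }t .
\]
The constant depends only on $\Om_0$ and $k$.
\end{proposition}

\begin{proof}
Let $f=\psi-\bar s$, so that $|f|\le2$, and let $g(x,t)=\int_\Ga k_\ell(x,y)f(y,t)\,dy$. We test \eqref{weak:CH} with $(0,k_\ell(x,\cdot))$. Since $\Div_\Ga\bw=0$, this gives
\[
\partial_tg(x)=\int_\Ga\nabla_yk_\ell(x,y)\cdot\big(f\bw-m_\Ga\Gg\theta\big)(y)\,dy .
\]
In particular, $g\in H^1_{\rm loc}([0,\infty);L^2(\Ga))$, and $g$ is smooth in $x$. Adding $\bw(x)\cdot\Gg g(x)$, we find
\[
\partial_tg+\bw\cdot\Gg g=\int_\Ga\ell^{-3}k'\Big(\frac{d(x,y)}\ell\Big)\delta_\bw(x,y)f(y)\,dy-\int_\Ga\nabla_yk_\ell(x,y)\cdot(m_\Ga\Gg\theta)(y)\,dy .
\]
We multiply by $\operatorname{sign}g$ and integrate over $\Ga$. The transport term becomes $\int_\Ga\bw\cdot\Gg|g|=0$. By the Cauchy--Schwarz inequality and \eqref{kernel},
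\[
\Big|\frac d{dt}\nn{g}_1\Big|\le\frac C\ell\big(\omega_\ell(\bw)+\nn{m_\Ga\Gg\theta}_2\big).
\]
It remains to use Lemma~\ref{lem:omega} and $\nn{m_\Ga\Gg\theta}_2^2\le m^*\dd$.
\end{proof}

The next lemma is a version of the interpolation inequality of \cite{KO}. It needs no constraint on the mean of $\psi$.

\begin{lemma}\label{lem:interp}
There is $\delta>0$, depending only on $\Om_0$, $k$, $W$ and $\bar s$, such that for $1\le\ell\le\varepsilon_0R$,
\[
e(t)\le\delta/\ell\qquad\Longrightarrow\qquad N_\ell(\psi(t))\ge3\kappa/8 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\int_0^s\sqrt{2W}$. Lemma~\ref{lem:wall} gives $\nn{\Gg\Phi(\psi)}_1\le e$ and $\nn{W(\psi)}_1\le e$. By (A4), we have $|\Phi(s)-\Phi(s')|\ge c|s-s'|^2$ on $[-1,1]$. Applying \eqref{diff} to $\Phi(\psi)$ with $p=1$, we obtain
\[
\frac1{|\Ga|}\iint k_\ell(x,y)|\psi(x)-\psi(y)|\le C\Big(\frac1{|\Ga|}\iint k_\ell(x,y)|\psi(x)-\psi(y)|^2\Big)^{1/2}\le C(\ell e)^{1/2}.
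\]
Together with \eqref{kernel}, this yields $N_\ell(\psi)\ge\frac12\nn{\psi-\bar s}_1-C(\ell e)^{1/2}$.

Moreover, $|\psi-\bar s|\ge\kappa-\dist(\psi,\{s_-,s_+\})$, so that $\nn{\psi-\bar s}_1\ge\kappa-Ce^{1/2}$. As $\ell\ge1$, we conclude that $N_\ell(\psi)\ge\kappa/2-C(\ell e)^{1/2}$.
\end{proof}

\section{Proof of the growth laws}\label{sec:laws}

The following form of the ODE argument requires only the energy inequality.

\begin{lemma}\label{lem:ode}
Let $r>1$, and suppose that $e\ge e_*>0$ on $[0,t_1)$. Then
\[
\int_0^{t_1}\dd\,e^{-r}\le\frac{2^r}{r-1}e_*^{1-r},\qquad\text{and hence}\qquad\int_0^{t_1}\dd^{1/2}\le C_r\Big(e_*^{1-r}\int_0^{t_1}e^r\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $H(s)=\int_s^{t_1}\dd$. By \eqref{EI} and $e(t_1)\ge0$, we have $e(s)\ge H(s)$ for a.e.\ $s<t_1$. Thus $e\ge\frac12(e_*+H)$ a.e., and
\[
\int_0^{t_1}\dd\,e^{-r}\le2^r\int_0^{t_1}\frac{-H'}{(e_*+H)^r}\le\frac{2^r}{r-1}e_*^{1-r}.
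\]
The second estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The case without mass transfer}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\ell=\ell_*(T)\in[\ell_0,\varepsilon_0R]$ and $e_*=\delta/\ell$. If $e>e_*$ on $[0,T]$, then \eqref{eq:A} holds. Otherwise, let
\[
t_1=\inf\{t\in[0,T]:e(t)\le e_*\}.
\]
By Lemma~\ref{lem:interp} and the continuity of $N_\ell(\psi(\cdot))$, we have $N_\ell(\psi(t_1))\ge3\kappa/8$. On the other hand, $N_\ell(\psi_0)\le\kappa/8$. Proposition~\ref{prop:speed} and Lemma~\ref{lem:ode} give
\[
\frac\kappa4\le CM(\ell)^{1/2}\int_0^{t_1}\dd^{1/2}\le C\Big(M(\ell)\,e_*^{1-r}\int_0^Te^r\Big)^{1/2}.
\]
Since $M(\ell)=\ell/T=\delta/(Te_*)$, this means that $\int_0^Te^r\ge cTe_*^r$, which is \eqref{eq:A}.
\end{proof}

\subsection{The case with mass transfer}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,\textnormal{(a)}]
Let $\ell=T^{1/2}$. We include in the local average the material that is stored in the solvent up to depth $\ell$. Let $\pi$ be the nearest point projection onto $\Ga$, and fix $a\in C_c^\infty([0,1))$ with $0\le a\le1$ and $a(0)=1$. For $x\in\Ga$ and $z\in\Om$, put
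\[
\tilde k_\ell(x,z)=k_\ell(x,\pi(z))\,a\big(\dist(z,\Ga)/\ell\big),\qquad\tilde g(x)=g(x)+\beta\int_\Om\tilde k_\ell(x,z)\phi(z)\,dz .
\]
As a function of $z$, the kernel is supported in a layer of volume at most $C\ell|\Ga|$. In this layer, $\int_\Ga\tilde k_\ell\,dx\le C$ and $\int_\Ga|\nabla_z\tilde k_\ell|\,dx\le C/\ell$. As $K=\infty$, all terms in the energy are non-negative, and so
\[
\nn{\phi}_2^2+\nn{\bv}_2^2\le Ce,\qquad\nn{\tilde g-g}_1\le C(\ell e)^{1/2}.
\]

The pair $(\beta\tilde k_\ell(x,\cdot),k_\ell(x,\cdot))$ satisfies $\zeta=\beta\zeta_\Ga$ on $\Ga$. It is therefore admissible in \eqref{weak:CH} for every $L$, and the exchange term vanishes. We obtain
\[
\nn{\partial_t\tilde g}_1\le\frac C\ell\Big(\nn{\bw}_2+\nn{m_\Ga\Gg\theta}_2+\nn{\phi}_2\nn{\bv}_2+\ell^{1/2}\nn{m_\Om\nabla\mu}_2\Big).
\]
By \eqref{trace} and $1\le\ell\le\varepsilon_0R$, it follows that
\begin{equation}\label{speed2}
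\nn{\partial_t\tilde g}_1\le\frac C\ell\Big((e\dd)^{1/4}+\ell^{-1/2}e^{1/2}+e+\ell^{1/2}\dd^{1/2}\Big).
\end{equation}

After decreasing $\delta$, Lemma~\ref{lem:interp} shows that $\nn{\tilde g(t)}_1\ge\kappa/4$ whenever $e(t)\le e_*:=\delta/\ell$. Since $\phi_0=0$, we have $\nn{\tilde g(0)}_1\le\kappa/8$. As before, we may assume that $t_1=\inf\{t\in[0,T]:e(t)\le e_*\}$ exists. Then
\[
\int_0^{t_1}\nn{\partial_t\tilde g}_1\ge\kappa/8 .
\]

Write $\int_0^{t_1}e^r=\varepsilon Te_*^r$. We have to bound $\varepsilon$ from below, and we may assume that $\varepsilon\le1$. H\"older's inequality gives
\[
\int_0^{t_1}e^p\le\varepsilon^{p/r}Te_*^p\qquad\text{for }0<p\le r .
\]
Using $T=\ell^2$ and Lemma~\ref{lem:ode}, we find
\begin{gather*}
\int_0^{t_1}(e\dd)^{1/4}\le\Big(\int_0^{t_1}\dd\,e^{-r}\Big)^{1/4}\Big(\int_0^{t_1}e^{(1+r)/3}\Big)^{3/4}\le C\varepsilon^{1/4}T^{3/4}e_*^{1/2}\le C\varepsilon^{1/4}\ell,\\
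\int_0^{t_1}\big(\ell^{-1/2}e^{1/2}+e\big)\le C\varepsilon^{1/(2r)}\ell,\qquad\ell^{1/2}\int_0^{t_1}\dd^{1/2}\le C\varepsilon^{1/2}\ell .
\end{gather*}
Hence \eqref{speed2} yields $\kappa/8\le C(\varepsilon^{1/4}+\varepsilon^{1/(2r)})$, and so $\varepsilon\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,\textnormal{(b)}]
For constant mobilities and logarithmic potentials, the bulk-surface Cahn--Hilliard system without convection has a unique weak solution $U=(\phi,\psi)$, and it satisfies the energy inequality \cite{KS2}. Here $\alpha$ plays no role and may be set to zero. By uniqueness, $\phi$ is radial and $\psi$ is constant in space. Then $\mu\nabla\phi$ is a gradient and $\Gg\psi=0$. Thus we obtain a weak solution of \eqref{sys} with $\bv=\bw=0$.

Choose a compact interval $I$ around $s_+$ on which $G$ is convex. Let $\bar s\in I$ be so close to $s_+$ that $G(\bar s)<\min_{\partial I}G$. Since $G(\psi(t))\le e(t)\le G(\bar s)$, the continuous function $\psi$ stays in $I$.

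Fix $t\in[1,R^2/4]$ and put $\ell=t^{1/2}$. We compare $U$ with $\bar U=(\bar\phi,s_+)$, where $\bar\phi$ is the multiple of $a((R-|x|)/\ell)$ for which
\[
\beta\int_\Om\bar\phi=(\bar s-s_+)|\Ga| .
\]
Then $|\bar\phi|+\ell|\nabla\bar\phi|\le C(s_+-\bar s)/\ell$. Hence $|\bar\phi|\le1$ if $\bar s$ is close to $s_+$, and $E_\free(\bar U)\le C|\Ga|/\ell$.

The difference $U-\bar U$ annihilates the pair $(\beta,1)$. On such functionals, let $\|\cdot\|_*$ be the norm dual to the quadratic form
\[
m_\Om\|\nabla\zeta\|^2+m_\Ga\|\Gg\zeta_\Ga\|^2+\chi(L)\|\beta\zeta_\Ga-\zeta\|_{L^2(\Ga)}^2\qquad\text{on }\mathcal H^1_{L,\beta}.
\]
By \eqref{weak:CH} and convexity,
\[
\frac12\frac d{dt}\|U-\bar U\|_*^2=\int_\Om\mu(\bar\phi-\phi)+\int_\Ga\theta(s_+-\psi)\le E_\free(\bar U)-E_\free(U).
\]
Together with \eqref{EI}, this gives
\[
E_\free(U(t))\le E_\free(\bar U)+\frac1{2t}\|U(0)-\bar U\|_*^2 .
\]

Let $\hat\zeta(\varrho)$ be the mean of $\zeta$ over $\{|x|=\varrho\}$, and let $\hat\zeta_\Ga$ be the mean of $\zeta_\Ga$ over $\Ga$. Then
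\[
\langle U(0)-\bar U,(\zeta,\zeta_\Ga)\rangle=\int_\Om\bar\phi(x)\big(\beta\hat\zeta_\Ga-\hat\zeta(|x|)\big)\,dx .
\]
On the support of $\bar\phi$, the bracket is bounded by
\[
C|\Ga|^{-1/2}\big(\|\beta\zeta_\Ga-\zeta\|_{L^2(\Ga)}+\ell^{1/2}\|\nabla\zeta\|\big).
\]
Therefore $\|U(0)-\bar U\|_*^2\le C|\Ga|(L+\ell)$, and $e(t)\le Ct^{-1/2}$.
\end{proof}

\section{The relaxation time}\label{sec:relax}

In this section we prove Theorem~\ref{thm:C}. We omit the index $n$ where no confusion can arise, and we write $h=h(R)$, $M=M(R)$ and $\tau=\tau(R)$. The share of diffusion in the mobility $M$ is
\[
\vartheta=\frac{m_\Ga}{R^2M}=\frac{m_\Ga\tau}{R^3}\in(0,1).
\]
Since $\nu_*$ is bounded below, we have $\tau\ge cR^2$. By \eqref{EI} and \eqref{prepared}, we have $E_n(t)+\int_0^t\mathcal D\le CR$. All terms in $E_n$ are non-negative.

\subsection{Rescaling in a moving frame}
Let $\bz(t)$ be the $L^2(\Ga)$-orthogonal projection of $\bw(t)$ onto the Killing fields. Let $\Theta_t$ be its flow, which consists of orientation-preserving isometries of $\Ga$. Lemma~\ref{lem:korn} and the trivial bound $\|\bw-\bz\|\le\|\bw\|$ give
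\begin{equation}\label{poinc}
h\,\|\bw-\bz\|^2\le CR^2\mathcal D .
\end{equation}
For $s\ge0$ and $x\in\Ga_0$, define
\[
u_n(s,x)=\psi\big(s\tau,\Theta_{s\tau}(Rx)\big).
\]
Let $\bb_n(s,x)$ and $\bj_n(s,x)$ be the pull-backs under $\Theta_{s\tau}$ of $\frac\tau R(\bw-\bz)$ and $\frac\tau Rm_\Ga\Gg\theta$, evaluated at the point $Rx$. We test \eqref{weak:CH} with $\zeta_\Ga=\zeta(R^{-1}\Theta_t^{-1}(\cdot))$ for $\zeta\in C^\infty(\Ga_0)$. This shows that
\begin{equation}\label{resc}
\partial_su_n+\Div_{\Ga_0}(u_n\bb_n-\bj_n)=0,\qquad\Div_{\Ga_0}\bb_n=0
\end{equation}
in the sense of distributions. By \eqref{poinc}, $\tau=R/M$ and $hM\ge1$, we have
\begin{equation}\label{resc:bound}
\int_0^s\Big(\|\bb_n\|^2+\vartheta^{-1}\|\bj_n\|^2\Big)\le\frac CR\int_0^{s\tau}\mathcal D .
\end{equation}
The surface part of $E_n(s\tau)/R$ equals $P_{1/R}(u_n(s))$, where
\[
P_\varepsilon(u)=\int_{\Ga_0}\Big(\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon G(u)\Big).
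\]

By \eqref{resc} and \eqref{resc:bound}, the functions $u_n$ are equicontinuous in $H^1(\Ga_0)'$. By Lemma~\ref{lem:MM}, each sequence $u_n(s_n)$ is precompact in $L^2(\Ga_0)$. Thus every subsequence has a further subsequence for which there are sets $E(s)\subset\Ga_0$ of finite perimeter, with $E(0)=A$, and a field $\bb$ such that
\begin{equation}\label{conv}
u_n(s_n)\to u_{E(s)}\ \text{ in }L^2(\Ga_0)\ \text{ whenever }s_n\to s,\qquad\bb_n\rightharpoonup\bb\ \text{ in }L^2_{\rm loc}([0,\infty);L^2(\Ga_0)).
\end{equation}
The map $s\mapsto\mathbf 1_{E(s)}$ is continuous in $L^1(\Ga_0)$. Lemma~\ref{lem:MM}, \eqref{EI} and \eqref{resc:bound} give
\begin{equation}\label{limEI}
\lambda\Per(E(s))+c\int_0^s\|\bb\|^2\le\lambda|\partial A|\qquad\text{for all }s\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}\,\textnormal{(a)}]
Apply \eqref{conv} with $s_n=t_n/\tau_n\to0$. This gives $u_n(s_n)\to u_A$, and hence $\Delta_n(t_n)\to0$. Lemma~\ref{lem:MM} yields $\liminf E_n(t_n)/R_n\ge\lambda|\partial A|$. The opposite inequality follows from \eqref{EI} and \eqref{prepared}.
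\end{proof}

\subsection{Non-circular domains}

\begin{proof}[Proof of Theorem~\ref{thm:C}\,\textnormal{(b)}]
By Lemma~\ref{lem:MM}, the second assertion follows from the first. Suppose that the first fails. With $T=S\tau$, we then have $E_n(T)/R\to\lambda|\partial A|$ along a subsequence. We write $\langle\cdot\rangle$ for the average over $(0,T)$.

\emph{Step 1: The configuration is frozen.}
By \eqref{EI},
\begin{equation}\label{smallD}
\langle\mathcal D\rangle=o(R/T).
\end{equation}
Hence $\bb_n$ and $\bj_n$ tend to zero in $L^2((0,S)\times\Ga_0)$, and $u_n(s)\to u_A$ for every $s\in[0,S]$. By Lemma~\ref{lem:MM}, the surface energy alone exhausts the available energy in the limit. Therefore
\begin{equation}\label{frozen}
P_{1/R}(u_n(s))\to\lambda|\partial A|\quad\text{for all }s\in[0,S],\qquad\big\langle\|\bv\|^2+\|\bw\|^2+\|\nabla\phi\|^2\big\rangle=o(R).
\end{equation}
The second statement uses dominated convergence in $s$.

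\emph{Step 2: The line force does not vanish.}
For $g\in C^\infty(\Ga_0)$, the field $\Xi_0=\n\times\nabla g$ is tangential and divergence-free. Let $\nu$ be the conormal of $\partial A$, let $\kappa_A$ be its geodesic curvature, and let $'$ denote the derivative with respect to arc length. Integrating by parts along $\partial A$, we obtain
\[
\Lambda:=\lambda\int_{\partial A}\nu\cdot(\nabla\Xi_0)\nu=-\lambda\int_{\partial A}\Div_{\partial A}\Xi_0=\pm\lambda\int_{\partial A}\kappa_A'\,g .
\]
By assumption, we can choose $g$ such that $\Lambda\ne0$.

Let $g_t=g(R^{-1}\Theta_t^{-1}(\cdot))$. Let $\operatorname{sd}$ be the signed distance to $\Ga$, with $\nabla\operatorname{sd}=\n$ on $\Ga$. With $a$ and $\pi$ as in Section~\ref{sec:laws}, define
\[
\xi=R\,\nabla\operatorname{sd}\times\nabla\Big(a\Big(\frac{-\operatorname{sd}}{\varepsilon_0R}\Big)\,g_t\circ\pi\Big),\qquad\Xi=\xi|_\Ga=R\,\n\times\Gg g_t .
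\]
A cross product of two gradients is divergence-free, so $(\xi,\Xi)$ takes values in $\mathcal V$. The isometries of $\Ga_0$ are bounded in every $C^j$-norm. The Killing fields form a finite-dimensional space, so $\|\bz\|_{L^\infty}+R\|\Gg\bz\|_{L^\infty}\le C\|\bw\|/R$. Consequently,
\begin{equation}\label{xi}
|\xi|+R|\nabla\xi|\le C,\qquad|\partial_t\xi|\le CR^{-2}\|\bw\| .
\end{equation}

Since $K=\infty$, integration by parts in \eqref{sys:mu}--\eqref{sys:theta} gives
\begin{equation}\label{stress}
\int_\Om\mu\nabla\phi\cdot\xi=\int_\Om\nabla\phi\otimes\nabla\phi:\nabla\xi,\qquad\int_\Ga\theta\Gg\psi\cdot\Xi=\frac1R\int_{\Ga_0}\nabla u_n\otimes\nabla u_n:\nabla\Xi_0 .
\end{equation}
Fix $\varphi\in C_c^\infty(0,1)$ with integral one, and write $\varphi_T=\varphi(t/T)$. By \eqref{frozen}, \eqref{stress}, Lemma~\ref{lem:MM} and dominated convergence,
\begin{equation}\label{force}
\Big\langle\varphi_T\int_\Ga\theta\Gg\psi\cdot\Xi\Big\rangle\to\Lambda\ne0 .
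\end{equation}
We now show that this limit must be zero. After passing to a subsequence, one of the following two cases holds for all $n$.

\emph{Step 3: The case $\vartheta\ge\frac12$.}
Here $m_\Ga T\ge cR^3$. Moreover,
\[
\Big|\int_\Ga\theta\Gg\psi\cdot\Xi\Big|=\Big|\int_\Ga\psi\Gg\theta\cdot\Xi\Big|\le CR(\mathcal D/m_\Ga)^{1/2}.
\]
By \eqref{smallD}, the average of the right-hand side tends to zero. This contradicts \eqref{force}.

\emph{Step 4: The case $\vartheta<\frac12$.}
Here $M\le2/h$, and so $T\ge cRh$. We use $\varphi_T(\xi,\Xi)$ in \eqref{weak:NS} and divide by $T$. This test function is of class $H^1$ in time, and it is admissible by mollification in $t$. We estimate all terms other than \eqref{force} by means of \eqref{smallD}--\eqref{stress} and $T\ge cR^2$.

The viscous and friction terms are bounded by
\[
C\Big\langle\nu_*R^{1/2}\|\D\bv\|+\eta_*\|\D_\Ga\bw\|+\gamma_*R\|\bw\|\Big\rangle\le C\big(h\langle\mathcal D\rangle\big)^{1/2}\to0 .
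\]
The convective terms and the bulk capillary term are bounded by
\[
\frac CR\big\langle\|\bv\|^2+\|\bw\|^2+\|\nabla\phi\|^2\big\rangle\to0 .
\]
The terms containing $\J$ and $\K$ are bounded by
\[
\frac CR\big\langle\|\bv\|^2+\|\bw\|^2\big\rangle^{1/2}\langle\mathcal D\rangle^{1/2}\le CT^{-1/2}\to0 .
\]
The terms in which the time derivative falls on $\varphi_T$ are bounded by
\[
\frac CT\big\langle R^{3/2}\|\bv\|+R\|\bw\|\big\rangle=o(R^2/T)\to0 .
\]
Finally, the terms in which it falls on $\xi$ or $\Xi$ are bounded by
\[
C\big\langle R^{-1/2}\|\bv\|\,\|\bw\|+R^{-1}\|\bw\|^2\big\rangle .
\]
This also tends to zero. Indeed, $\langle\|\bv\|^2\rangle=o(R)$, and \eqref{trace} gives
\[
\langle\|\bw\|^2\rangle\le C\big\langle R\|\D\bv\|^2+R^{-1}\|\bv\|^2\big\rangle\le C(R^2/T+1)\le C .
\]
Thus \eqref{weak:NS} contradicts \eqref{force}, and the proof is complete.
\end{proof}

\subsection{Circular domains}

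\begin{proof}[Proof of Theorem~\ref{thm:C}\,\textnormal{(c)}]
By assumption $\vartheta\to0$, so $\bj_n\to0$ by \eqref{resc:bound}. Passing to the limit in \eqref{resc}, we obtain
\begin{equation}\label{transport}
\partial_s\mathbf 1_{E(s)}+\Div_{\Ga_0}\big(\mathbf 1_{E(s)}\bb\big)=0 .
\end{equation}
It suffices to prove that $E(s)=A$ for all $s$, because the argument for (a) then applies to every bounded sequence $t_n/\tau_n$.

Suppose that $E(s)=A$ on $[0,s_0]$ for some $s_0\ge0$. We use the notation of Lemma~\ref{lem:iso}. By continuity, there is $s_1>s_0$ such that $|E(s)\triangle A|\le\varepsilon_1$ on $[0,s_1]$. On this interval, Lemma~\ref{lem:iso} and \eqref{limEI} yield
\[
q(E(s))^{1/2}\le Cp(E(s)).
\]
The gradients $\nabla\zeta_i$ vanish where $\dist(\cdot,A)\le\varrho$. Testing \eqref{transport} with $\zeta_i$ therefore gives
\[
p(E(s))\le C\int_0^s\|\bb\|\,q(E)^{1/2}\le C\int_0^s\|\bb\|\,p(E).
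\]
Gronwall's lemma shows that $p(E(s))=0$ on $[0,s_1]$. Now Lemma~\ref{lem:iso} gives $\Per(E(s))\ge|\partial A|$, and \eqref{limEI} forces $\bb=0$ on $(0,s_1)$. Hence $E(s)=A$ on $[0,s_1]$. By continuity, it follows that $E(s)=A$ for all $s\ge0$.
\end{proof}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The first lemma is the version for surfaces of results of Modica \cite{Modica} and of Luckhaus and Modica \cite{LM}. We recall the proof. Throughout, $G=W$ satisfies (A4).

\begin{lemma}\label{lem:MM}
Let $\varepsilon_n\to0$, and let $u_n\in H^1(\Ga_0)$ satisfy $|u_n|\le1$ and $\sup_nP_{\varepsilon_n}(u_n)<\infty$. Then a subsequence converges in $L^2(\Ga_0)$ to $u_E$ for some set $E$, and $\lambda\Per(E)\le\liminf P_{\varepsilon_n}(u_n)$ along this subsequence. If in addition $P_{\varepsilon_n}(u_n)\to\lambda\Per(E)$, then for every continuous matrix field $B$,
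\[
\varepsilon_n\int_{\Ga_0}\nabla u_n\cdot B\nabla u_n\to\lambda\int_{\partial^*E}\nu\cdot B\nu .
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\int_0^s\sqrt{2G}$. We have
\[
P_\varepsilon(u)=\int_{\Ga_0}|\nabla\Phi(u)|+\frac12\int_{\Ga_0}\Big(\sqrt\varepsilon|\nabla u|-\sqrt{2G(u)/\varepsilon}\Big)^2 .
\]
Hence $\Phi(u_n)$ is bounded in $BV(\Ga_0)$. Since $\Phi$ is strictly increasing and $\int G(u_n)\to0$, a subsequence of $u_n$ converges to some $u_E$. The lower bound is the lower semicontinuity of the total variation.

If the energies converge, then $\Phi(u_n)$ converges strictly in $BV$, and the last integral above tends to zero. The latter implies that $\varepsilon_n|\nabla u_n|^2-|\nabla\Phi(u_n)|\to0$ in $L^1(\Ga_0)$. The assertion follows from Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}, applied to the $\R^3$-valued measures $\nabla\Phi(u_n)\,d\mathcal H^2|_{\Ga_0}$.
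\end{proof}

The second lemma rests on a standard truncation argument for isoperimetric problems. Let $A$ be the union of finitely many caps $A_i$ with disjoint closures on the unit sphere. Choose $\varrho>0$ such that the closed $2\varrho$-neighbourhoods of the $A_i$ are disjoint proper caps. Choose smooth functions $0\le\zeta_i\le1$ with $\zeta_i=1$ where $\dist(\cdot,A_i)\le\varrho$ and $\zeta_i=0$ where $\dist(\cdot,A_i)\ge2\varrho$. Set
\[
p(E)=\sum_i\Big|\int_E\zeta_i-|A_i|\Big|,\qquad q(E)=\big|\{x\in E:\dist(x,A)>\varrho\}\big| .
\]

\begin{lemma}\label{lem:iso}
There are $\varepsilon_1,C>0$ such that every set $E$ of finite perimeter with $|E\triangle A|\le\varepsilon_1$ satisfies
\[
\Per(E)\ge|\partial A|-Cp(E)+q(E)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $y(r)=|\{x\in E:\dist(x,A)>r\}|$ is Lipschitz and non-increasing on $[0,\varrho]$, and $y(0)\le\varepsilon_1$. If $-y'>\frac12\sqrt y$ a.e.\ on $(0,\varrho)$, then $\sqrt{y(0)}\ge\varrho/4$. For small $\varepsilon_1$, we therefore have $-y'(r)\le\frac12\sqrt{y(r)}$ on a set of positive measure.

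Cut $E$ into the pieces $E_i=\{x\in E:\dist(x,A_i)<r\}$ and the remainder $E'$, which has area $y(r)$. For a.e.\ $r$,
\[
\Per(E)=\sum_i\Per(E_i)+\Per(E')-2|y'(r)| .
\]
We fix an $r$ with both properties and write $y=y(r)$.

The isoperimetric profile of the sphere is $I(v)=\sqrt{v(4\pi-v)}$. It satisfies $I(|A_i|)=|\partial A_i|$, it is Lipschitz near each $|A_i|$, and $I(y)\ge3\sqrt y$ for $y\le3$. Moreover, $\big||E_i|-\int_E\zeta_i\big|\le y$. Hence
\[
\Per(E)\ge|\partial A|-C\big(p(E)+y\big)+2\sqrt y .
\]
For small $\varepsilon_1$ we have $Cy\le\sqrt y$. Since $y\ge q(E)$, the claim follows.
\end{proof}

\end{document}
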